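\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\ve}{\mathbf e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Degenerate ground states of Dirac-Coulomb operators]{Ground states of arbitrary even multiplicity for Dirac-Coulomb operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the lowest eigenvalue in the gap of a three-dimensional Dirac-Coulomb operator can have any even multiplicity. The potential is generated either by finitely many point nuclei with the same small positive charge, or by a smooth positive density. More generally, the first $n$ Kramers pairs can be prescribed in a short interval, as close as one wishes to the upper edge of the gap. This gives a negative answer to the question of Dolbeault, Gontier, Pizzichillo and Van Den Bosch on the simplicity of the Dirac ground state, already among molecular potentials. The proof relies on an asymptotic study of the Schur complement for long charged rings, in which the spin-orbit coupling forces the ground state to have a prescribed angular momentum.
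\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

A relativistic electron in an attractive electrostatic potential is described, in units where $m=c=\hbar=1$, by the operator
\[
H_V=D-V\,,\qquad D=\begin{pmatrix}1&-i\sigma\cdot\nabla\\-i\sigma\cdot\nabla&-1\end{pmatrix},
\]
acting in $L^2(\R^3,\C^4)$. Here $V\ge0$ and $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. One speaks of a \emph{Dirac-Coulomb operator} when $V=V_\mu:=\mu*|x|^{-1}$ for a finite nonnegative measure $\mu$, the nuclear charge. The essential spectrum is $\R\setminus(-1,1)$, and the \emph{ground state energy} is the lowest eigenvalue in the gap $(-1,1)$. By time reversal, every eigenvalue in the gap has even multiplicity: the eigenfunctions come in \emph{Kramers pairs}. For a single point nucleus, the ground state consists of exactly one pair~\cite{Thaller}.

For the Schr\"odinger operator $-\frac12\Delta-V_\mu$, the Perron-Frobenius theorem shows that the ground state is unique up to spin, whatever the shape of the molecule~\cite[Section~XIII.12]{RS4}. Several other properties of this ground state have been extended to Dirac operators. The eigenvalues in the gap obey a min-max principle, proposed by Talman~\cite{Talman} and justified in increasing generality in~\cite{GS,DES00,SST,DES23}. Esteban, Lewin and S\'er\'e developed the theory for arbitrary measures $\mu$ in~\cite{ELS1,ELS2}. They conjectured that a point nucleus gives the lowest energy at fixed total charge not exceeding $1$, and a proof was recently given by Ammari and Qiu~\cite{AQ}. Dolbeault, Gontier, Pizzichillo and Van Den Bosch~\cite{DGPV} studied the optimal lower bound on the ground state energy in terms of $\|V\|_{L^p}$.

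Non-degeneracy has remained open. It is asked in~\cite[Section~2.2 and Appendix~A]{DGPV} whether the ground state energy of $H_V$, or equivalently the largest eigenvalue of the Birman-Schwinger operator, is always simple when $0\le V\in L^p$. In dimension three this has to be understood modulo time reversal: \emph{does the ground state always consist of a single Kramers pair?} We show that it does not, even for Coulomb potentials, and that evenness is the only constraint on the multiplicity.

Let us fix some notation. Scalar products are antilinear in the first variable, $\|\cdot\|$ is the $L^2$ norm and $\|\psi\|_{H^1}=\|D\psi\|$. The canonical basis of $\R^3$ is $(\ve_1,\ve_2,\ve_3)$. Eigenvalues are always counted with their multiplicity over $\C$. The letter $C$ stands for constants whose value may vary.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0<\varepsilon\le1/2$. There exist a compact interval $J\subset(1-\varepsilon,1)$ of positive length and a number $\nu_0>0$ with the following property. For every $\nu\in(0,\nu_0]$ and all $E_1\le\dots\le E_n$ in $J$, one can find a finite set $X\subset\R^3$ such that, for
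\[
V(x)=\sum_{a\in X}\frac{\nu}{|x-a|}\,,
\]
the operator $H_V$ is self-adjoint on $H^1(\R^3,\C^4)$ and its eigenvalues in $(-1,\max J]$ are exactly
\[
E_1,\,E_1,\,E_2,\,E_2,\,\dots,\,E_n,\,E_n\,.
\]
The same eigenvalues can be obtained with a potential $V=V_\mu\le\varepsilon$, where $\mu$ has a smooth positive density. In particular, the ground state energy can have multiplicity exactly~$2n$.
\end{theorem}

\noindent We make a few remarks on this statement.
\\[2pt]$\bullet$ The degeneracy does not come from a strong field or from the choice of a self-adjoint extension. No eigenvalue has entered the lower continuum, and in the smooth case the potential is uniformly small. In Section~\ref{sec:appl} we also obtain degenerate ground states with $\|V\|_{L^p}$ arbitrarily small, for any $p>9/2$.
\\[2pt]$\bullet$ The prescription of finitely many eigenvalues with their multiplicities goes back to Colin de Verdi\`ere~\cite{CdV}, and our last step is a fixed point argument of the kind used in that theory. Degenerate ground states are known for magnetic Schr\"odinger operators~\cite{CdVT,BCC,Erdos}. For Dirac operators on closed manifolds, where the metric is the parameter, see Dahl~\cite{Dahl} and Nowaczyk~\cite{Now}. In our setting the metric is flat and there is no magnetic field. Moreover $V$ is superharmonic, so that wells and barriers cannot be placed at will.
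\\[2pt]$\bullet$ The mechanism is the phase that a spin acquires along a loop in an electric field. This is the Aharonov-Casher effect~\cite{AC}, and its role as a spin-dependent flux in rings is well known in mesoscopic physics~\cite{MGE,MS}. What has to be proved is that positive charges alone can produce a large flux of this type in the ground state of the Dirac operator, with a small potential.
\\[2pt]$\bullet$ Our molecules have a large total charge, and $\nu_0$ depends on $n$ and $\varepsilon$ in a way that is not explicit. We do not decide whether the ground state can be degenerate when the total charge is at most $1$, or for a nuclear charge fixed in advance such as that of the proton.
\medskip

\noindent The proof has three ingredients.

\noindent(1) \emph{A periodic wire of positive charge whose averaged spin-orbit coupling does not vanish.} We choose the ground state and the homogenization corrector first, and deduce the potential from them.

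\noindent(2) \emph{Rings with a prescribed angular momentum.} We close $M$ periods of the wire into a ring and scale it so that the spin-orbit coupling has size $1/M$. The Schur complement of $H_V-E$, divided by a scalar ground state, then has an explicit limit as $M\to\infty$.

\noindent(3) \emph{Absence of tunnelling.} Coaxial rings with different angular momenta belong to different symmetry sectors, so that their energies can be made to coincide exactly.
\medskip

Section~\ref{sec:form} collects what we need on the Schur complement. The three steps above are carried out in Sections~\ref{sec:wire}, \ref{sec:ring} and~\ref{sec:glue}. In Section~\ref{sec:appl} we return to the setting of~\cite{DGPV}.

\section{The quadratic form \texorpdfstring{$q_W$}{qW}}\label{sec:form}

The facts recalled in this section are known. We state them in the form in which they will be used.

\subsection{Eigenvalues in the gap}

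We first exclude the lower part of the gap, by the Birman-Schwinger argument used for instance in~\cite{ELS2}.

\begin{lemma}\label{lem:gap}
Assume that $V\ge0$ and that $\|V\psi\|\le\theta\,\|D\psi\|$ on $H^1$, with $\theta<1$. Then $H_V$ is self-adjoint on $H^1$, it satisfies $\|H_V\psi\|\ge(1-\theta)\|D\psi\|$, and it has no eigenvalue in $(-1,1-\theta)$.
\end{lemma}

\begin{proof}
The first two claims follow from the Kato-Rellich theorem and the triangle inequality. Since $|D|\ge1$, it remains to consider $H_V\psi=E\psi$ with $-1<E\le0$. For such $E$ one has $(D-E)^{-1}\le|D|^{-1}$. Moreover $V\le\theta|D|$, because the square root is operator monotone. Hence
\[
\ip\psi{V\psi}=\ip{V\psi}{(D-E)^{-1}V\psi}\le\ip{V\psi}{|D|^{-1}V\psi}\le\theta\,\ip\psi{V\psi}\,.
\]
This gives $V\psi=0$ and then $\psi=0$.
\end{proof}

For a bounded function $W\ge0$, let
\[
q_W(\phi):=\int_{\R^3}\left\{\frac{|\sigma\cdot\nabla\phi|^2}{1+W}+(1-W)\,|\phi|^2\right\},\qquad\phi\in H^1(\R^3,\C^2)\,.
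\]
The form $q_{E+V}$ is the Schur complement of $H_V-E$ obtained by eliminating the lower two-spinor. Its \emph{index} is the largest dimension of a subspace on which it is negative definite.

\begin{proposition}\label{prop:schur}
Let $V$ be continuous, with $0\le V\le1/2$ and $V\to0$ at infinity, and let $0<E<1$. Then:

$\bullet$ The number of eigenvalues of $H_V$ in $(-1,E)$ equals the index of $q_{E+V}$.

$\bullet$ The map $(\phi,\chi)\mapsto\phi$ is a bijection from $\ker(H_V-E)$ onto the kernel of $q_{E+V}$.
\end{proposition}

\begin{proof}
The first point is the min-max principle of~\cite{DES00,SST,DES23}, for the splitting of $C_c^\infty(\R^3,\C^4)$ into upper and lower two-spinors. The supremum of the Rayleigh quotient on lower spinors is $-1$, and the min-max levels $\lambda_k$ are at least $1/2$. By~\cite[Theorem~1]{DES23}, the levels $\lambda_k<1$ are therefore all the eigenvalues in $(-1,1)$. By~\cite[Proposition~3]{DES23}, $\lambda_k<E$ holds if and only if $q_{E+V}$ is negative definite on a subspace of dimension~$k$.

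For the second point, the lower line of the eigenvalue equation reads $\chi=-i(1+E+V)^{-1}\sigma\cdot\nabla\phi$. The upper line then says that $\phi$ is in the kernel of $q_{E+V}$. Conversely, if $\phi$ is in this kernel, then $\psi=(\phi,\chi)\in L^2$ solves $D\psi=(E+V)\psi$ in the sense of distributions, so $\psi\in H^1$.
\end{proof}

If in addition $V=V_\mu$ with $\mu\ne0$, then $V$ is bounded below by a positive multiple of $1/|x|$ at infinity. A widely dilated test function shows that $q_{E+V}$ takes negative values for $E$ close to $1$. Thus $H_V$ has a ground state.

\subsection{Symmetries}\label{ssec:sym}

Let $M$ be even and let $\mathcal R$ be the rotation of angle $2\pi/M$ about $\ve_3$. For $j\in\Z+\frac12$ with $|j|<M/2$, the matrix
\[
K_j:=j-\tfrac12\,\sigma_3
\]
has integer eigenvalues. We say that a two-spinor $\phi$ is \emph{in the sector $j$} if
\begin{equation}\label{eq:sector}
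\phi(\mathcal Rx)=e^{2\pi iK_j/M}\phi(x)\,.
\end{equation}
A four-spinor is in the sector $j$ if both of its two-spinors are. This means that its angular momentum about $\ve_3$ is $j$ modulo $M$. The space $L^2$ is the orthogonal sum of these $M$ sectors, and each of them reduces $H_V$ when $V\circ\mathcal R=V$.

Time reversal is the antiunitary map $\Theta\phi=\sigma_2\overline\phi$, applied to both two-spinors. It satisfies $\Theta^2=-1$, commutes with the matrices $i\sigma_k$ and with $H_V$, and exchanges the sectors $j$ and $-j$.

\section{A periodic wire}\label{sec:wire}

In this section we work on the cylinder $\Cyl=\R\times(\R/2\pi\Z)\times\R$. For $\xi\in\Cyl$ we write $\xi'=(\xi_1,\xi_3)$ and $d=|\xi'|$. Our goal is the following result.

\begin{proposition}\label{prop:wire}
There are real functions $P,\Xi\in C_c^\infty(\Cyl)$ with the following properties. Set
\[
U:=-\log(1+d^2)+P\,,\qquad\omega:=\ve_2+\nabla\Xi\,,
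\]
and let $f>0$ be the normalized ground state of $-\frac12\Delta-U$ in $L^2(\Cyl)$. Then $\Delta U<0$ everywhere and, for some $\kappa>0$,
\begin{equation}\label{eq:wire}
\dv(f^2\omega)=0\,,\qquad\int_\Cyl f^2\,\nabla U\times\omega=\kappa\,\ve_3\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $g(\xi')>0$ be the ground state of $-\frac12\Delta+\log(1+d^2)$ in $L^2(\R^2)$, and let $\ell$ be its energy. The function $g$ is smooth, radial and square integrable, so $\partial_1g>0$ near some point of the $\xi_1$-axis. We can thus fix a real $\zeta\in C_c^\infty(\R^2)$, even in $\xi_3$, such that
\begin{equation}\label{eq:zeta}
\int_{\R^2}g\,\partial_1g\;\zeta^2>0\,.
\end{equation}
We take $\Xi=\delta\,\Xi_1$ with $\Xi_1=\zeta(\xi')\sin N\xi_2$. The integer $N$ will be chosen large, and then $\delta>0$ small. The normalization of $f$ plays no role in the proof.\medskip

\noindent{\bf First step: construction of $f$ and $P$.} For $f=g\,e^\gamma$, the equation $\dv(f^2\omega)=0$ is equivalent to
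\begin{equation}\label{eq:transport}
\omega\cdot\nabla\gamma=\frac\delta2\,\big(N^2\zeta-\zeta_1\big)\sin N\xi_2\,,\qquad\zeta_1:=\Delta\zeta+2\,\nabla\log g\cdot\nabla\zeta\,.
\end{equation}
For small $\delta$ we have $\omega_2\ge1/2$. By the method of characteristics, \eqref{eq:transport} then has a unique solution on $\R^3$ with given values on a plane $\{\xi_2=\text{const}\}$. We take the solution that vanishes on $\{\xi_2=0\}$. It is smooth in $(\xi,\delta)$, even in $\xi_3$, and zero for $\xi'\notin\supp\zeta$.

Equation~\eqref{eq:transport} is invariant under the reflections in the planes $\{\xi_2=0\}$ and $\{\xi_2=\pi/N\}$. By uniqueness, so is $\gamma$. It is therefore $2\pi/N$-periodic in $\xi_2$ and belongs to $C_c^\infty(\Cyl)$. For fixed $N$ and in every $C^k$ norm,
\begin{equation}\label{eq:gamma}
\gamma=\delta\,\gamma_1+O(\delta^2)\,,\qquad\gamma_1=\frac{1-\cos N\xi_2}{2N}\,\big(N^2\zeta-\zeta_1\big)\,.
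\end{equation}
Now define $P:=-\frac12\Delta\gamma-\frac12|\nabla\gamma|^2-\nabla\log g\cdot\nabla\gamma$. Then
\begin{equation}\label{eq:f}
-\tfrac12\Delta f-Uf=\ell f\,.
\end{equation}
Being a positive eigenfunction, $f$ is the ground state. Since $\Delta\log(1+d^2)=4(1+d^2)^{-2}$, while $\Delta P=O(\delta)$ is supported in a fixed compact set, we have $\Delta U<0$ for small $\delta$.\medskip

\noindent{\bf Second step: computation of $\kappa$.} The functions $f$, $U$ and $\Xi$ are even in $\xi_3$. So the first two components of $f^2\nabla U\times\omega$ are odd in $\xi_3$ and have zero integral. From~\eqref{eq:f} we get
\[
f^2\,\nabla U=\dv(\nabla f\otimes\nabla f)+\nabla\Big((U+\ell)f^2-\tfrac12|\nabla f|^2\Big)\,.
\]
The left side and the quantities being differentiated are integrable, hence $\int f^2\nabla U=0$. We may thus replace $\omega$ by $\nabla\Xi$ in the integral defining $\kappa$. After an integration by parts the gradient term drops out, and we find
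\[
\kappa=-\,\delta\int_\Cyl\Big(\partial_1f\;\nabla f\cdot\nabla\partial_2\Xi_1-\partial_2f\;\nabla f\cdot\nabla\partial_1\Xi_1\Big)\,.
\]
Insert $f=g+\delta f_1+O(\delta^2)$, where $f_1=g\gamma_1$. The term of order $\delta$ vanishes, because $g$ does not depend on $\xi_2$ and $\Xi_1$ has zero mean in that variable. So $\kappa=\delta^2\kappa_N+O(\delta^3)$ with
\[
\kappa_N=-\int_\Cyl\Big(\partial_1g\;\nabla f_1\cdot\nabla\partial_2\Xi_1+\partial_1f_1\;\nabla g\cdot\nabla\partial_2\Xi_1-\partial_2f_1\;\nabla g\cdot\nabla\partial_1\Xi_1\Big)\,.
\]
By~\eqref{eq:gamma}, $f_1$ and its derivatives in $\xi'$ are $O(N)$, and each derivative $\partial_2$ costs a factor $N$. All terms are therefore $O(N^2)$, with the exception of $\partial_1g\,\partial_2f_1\,\partial_2^2\Xi_1$. This yields
\[
\kappa_N=\frac\pi2\,N^4\int_{\R^2}g\,\partial_1g\;\zeta^2+O(N^2)\,.
\]
By~\eqref{eq:zeta} we can fix $N$ with $\kappa_N>0$, and then $\kappa>0$ for small $\delta$.
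\end{proof}

From now on $U$, $f$, $\ell$, $\omega$ and $\kappa$ are fixed, with $\int_\Cyl f^2=1$, and we set $I:=\int_\Cyl f^2|\omega|^2$.

\section{The ground state of a ring}\label{sec:ring}

Let $(r,\vartheta,y_3)$ be the cylindrical coordinates of $y\in\R^3$. For a large even integer $M$, let $\Gamma_M$ be the circle $\{r=M,\ y_3=0\}$ and put
\[
\xi(y):=(r-M,\,M\vartheta,\,y_3)\in\Cyl\,,\qquad h:=r/M\,.
\]
Then $d=|\xi'|$ is the distance from $y$ to $\Gamma_M$. We define the $\mathcal R$-invariant functions
\[
U_M^0(y):=\int_{\Gamma_M}\frac{ds(y')}{\sqrt{1+|y-y'|^2}}\,,\qquad U_M(y):=U^0_M(y)+P(\xi(y))
\]
and, for $\tau>0$,
\begin{equation}\label{eq:VM}
V_{M,\tau}(x):=\eta^2\,U_M(\eta x)\,,\qquad\eta^2:=\frac cM\,,\qquad c:=\frac{4I\tau}\kappa\,.
\end{equation}
This section is devoted to the proof of

\begin{proposition}\label{prop:ring}
Let $\tau$ be a positive integer. For all large even $M$, $V_{M,\tau}$ is the Coulomb potential of a smooth, positive, bounded and integrable density, and $V_{M,\tau}\le CM^{-1}\log M$. The ground state energy of $H_{V_{M,\tau}}$ has multiplicity two, with one eigenfunction in each of the sectors $\pm(\tau+\frac12)$.
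\end{proposition}

We use $\xi$ as a coordinate on the wedge $\Omega_M=\{0<\vartheta<2\pi/M\}$. The volume element is $h\,d\xi$, and the gradient has components $(\partial_1,h^{-1}\partial_2,\partial_3)$ in the frame $(\ve_r,\ve_\vartheta,\ve_3)$. As $M\to\infty$, this frame tends to $(\ve_1,\ve_2,\ve_3)$ on $\Omega_M$, and $h\to1$ when $d$ stays bounded. \emph{Local} convergence will mean convergence in the variable $\xi$ on every set $\{d<L\}$.

\subsection{The potential}

Let $C_M$ be the constant value of $U^0_M$ on $\Gamma_M$ and let $\widehat U_M:=U_M-C_M$. The first assertion of Proposition~\ref{prop:ring} follows by scaling from the next lemma.

\begin{lemma}\label{lem:pot}
For large $M$, $U_M$ is the Coulomb potential of a smooth, positive, bounded and integrable density, and
\begin{equation}\label{eq:pot}
U_M\le C\log M\,,\qquad|\nabla U_M|\le C\,,\qquad\widehat U_M\le C-2\log\big(1+\min(d,M)\big)\,.
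\end{equation}
Moreover $C_M\to\infty$ and $\widehat U_M\to U$ locally in $C^1$.
\end{lemma}

\begin{proof}
Let $t\in[-\pi M,\pi M]$ be the arc length on $\Gamma_M$, counted from a point nearest to $y$. The corresponding chord $p=2M|\sin(t/2M)|$ satisfies $2|t|/\pi\le p\le|t|$, and $|y-y'|^2=d^2+hp^2$. In particular $C_M=\int(1+p^2)^{-1/2}dt$ is comparable to $\log M$. We also have
\[
|\nabla U^0_M|\le\int_{-\pi M}^{\pi M}\frac{dt}{1+d^2+hp^2}\le C\,,
\]
since either $h\ge1/2$ or $d\ge M/2$.

The last bound in~\eqref{eq:pot} follows for $d\le1$. Let $d\ge1$. The set $\{p\le2d\}$ contributes at most $2\pi$ to $U^0_M$. On its complement, the integrand is at most $(p-d)^{-1}\le(1+p^2)^{-1/2}+3d/p^2$, and the integral of $3d/p^2$ is bounded. Hence
\[
U^0_M\le C+C_M-\int_{\{p\le2d\}}\frac{dt}{\sqrt{1+p^2}}\le C+C_M-2\log\big(1+\min(d,M)\big)\,.
\]
As $P\in C^\infty_c(\Cyl)$, this proves~\eqref{eq:pot}.

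By dominated convergence, the first and second derivatives of $U_M^0$ converge locally uniformly to the corresponding integrals over a straight line. These are the derivatives of $-\log(1+d^2)$. Thus $\widehat U_M\to U$ locally in $C^1$, and $\Delta U_M\to\Delta U<0$ uniformly on $\supp P$. Outside $\supp P$,
\[
-\Delta U_M(y)=3\int_{\Gamma_M}(1+|y-y'|^2)^{-5/2}\,ds(y')>0\,.
\]
Since $U_M$ vanishes at infinity, it is the Coulomb potential of $-\Delta U_M/4\pi$.
\end{proof}

\subsection{A factorization of the Schur complement}

Write $V=V_{M,\tau}$ and let $E$ be the ground state energy of $H_V$. By Lemma~\ref{lem:gap}, $1-\sup V\le E<1$. In the variable $y=\eta x$, the form $q_{E+V}$ is a positive multiple of
\[
Q(\phi)=\int_{\R^3}\Big\{a\,|\sigma\cdot\nabla\phi|^2-\big(\lambda+\widehat U_M\big)|\phi|^2\Big\}\,,
\]
where
\[
a:=\frac1{1+E+\eta^2U_M}\,,\qquad\lambda:=\frac{E-1}{\eta^2}+C_M\,.
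\]
Note that $a\to1/2$ uniformly and $\nabla a=-\eta^2a^2\,\nabla U_M$. By Proposition~\ref{prop:schur}, $Q$ is nonnegative, and its kernel is isomorphic to the space of ground states, sector by sector.

Let $\ell_M$ be the bottom of the spectrum of the scalar operator $-\dv(a\nabla)-\widehat U_M$ in $L^2(\R^3)$. Test functions in $C_c^\infty(\Cyl)$ give $\limsup\ell_M\le\ell$, while the essential spectrum lies in $[C_M,\infty)$. For large $M$, this operator thus has a unique positive ground state $f_M$ with $\int_{\Omega_M}f_M^2=1$. It is smooth and $\mathcal R$-invariant.

\begin{lemma}\label{lem:scalar}
One has $f_M\to f$ locally uniformly and, for $1\le L\le M$,
\begin{equation}\label{eq:tight}
\int_{\Omega_M\cap\{d>L\}}f_M^2\le\frac C{\log(1+L)}\,.
\end{equation}
\end{lemma}

\begin{proof}
The estimate follows from $-\int_{\Omega_M}\widehat U_Mf_M^2\le\ell_M\le C$ and~\eqref{eq:pot}. We also have $\ell_M\ge-C$. By elliptic regularity, every subsequence of $(f_M)$ has a further subsequence converging locally in $C^1$ to some $\tilde f\ge0$. By~\eqref{eq:tight}, $\int_\Cyl\tilde f^2=1$. Fatou's lemma gives $\int_\Cyl(\frac12|\nabla\tilde f|^2-U\tilde f^2)\le\ell$, so $\tilde f=f$.
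\end{proof}

An integration by parts shows that
\[
\int a\,|\sigma\cdot\nabla\phi|^2=\int a\,|\nabla\phi|^2-\Re\int\ip\phi{i\sigma\cdot(\nabla a\times\nabla\phi)}\,.
\]
We now write $\phi=f_Mu$ and use the equation of $f_M$. The term $\ip u{i\sigma\cdot(\nabla a\times\nabla f_M)\,u}$ is purely imaginary and does not contribute. If $\phi$ lies in a sector, all integrands are $\mathcal R$-invariant, and we obtain
\begin{equation}\label{eq:fact}
\frac1M\,Q(\phi)=\mathcal F_M(u)-m_M\int_{\Omega_M}|\phi|^2\,,\qquad m_M:=\lambda-\ell_M\,,
\end{equation}
with
\[
\mathcal F_M(u):=\int_{\Omega_M}f_M^2\Big\{a\,|\nabla u|^2+\frac cM\,a^2\,\Re\ip u{i\sigma\cdot(\nabla U_M\times\nabla u)}\Big\}\,.
\]
This holds first for smooth compactly supported $\phi$. It extends to $H^1$ by density, and in particular $f_M\nabla u\in L^2$. Since $Q\ge0$, the choice $u\equiv(1,0)$ gives
\begin{equation}\label{eq:mneg}
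m_M\le0\,.
\end{equation}

\subsection{The limit functional}

Let $\mathcal L$ be the Hilbert space $L^2(\Cyl,f^2d\xi;\R^3\otimes\C^2)$. For $s\in\C^2$ and $G\in\mathcal L$, we set
\[
\mathcal F(s,G):=\int_\Cyl f^2\Big\{\frac12\,|G|^2+\frac c4\,\Re\ip s{i\sigma\cdot(\nabla U\times G)}\Big\}\,.
\]
Let $\mathcal G$ be the space of those $G\in\mathcal L$ that are gradients of functions $w\in H^1_{\rm loc}(\Cyl,\C^2)$. The gradients of functions in $C_c^\infty(\Cyl,\C^2)$ are dense in $\mathcal G$. To see this, truncate the real components of $w$, multiply by a cut-off at $d\sim L$, which is harmless because $f\in L^2$, and mollify.

\begin{lemma}\label{lem:limit}
There is a real constant $m$ such that, for all $j\in\Z+\frac12$ and all unit vectors $s\in\C^2$,
\[
\inf_{G'\in\mathcal G}\mathcal F\big(s,\ve_2\otimes iK_js+G'\big)=m+\frac I2\,\Big|\big(j-(\tau+\tfrac12)\sigma_3\big)s\Big|^2.
\]
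\end{lemma}

\begin{proof}
Since $\omega-\ve_2=\nabla\Xi$, the infimum is unchanged if $\ve_2$ is replaced by $\omega$. By~\eqref{eq:wire} and density, $\omega\otimes iK_js$ is orthogonal to $\mathcal G$. Using~\eqref{eq:wire} once more, and $c\kappa/4=I\tau$, we get
\[
\mathcal F\big(s,\omega\otimes iK_js+G'\big)=\frac I2\,|K_js|^2-I\tau\,\ip s{\sigma_3K_js}+\mathcal F(s,G')\,.
\]
The first two terms add up to $\frac I2|(K_j-\tau\sigma_3)s|^2-\frac I2\tau^2$.

It remains to see that $B(s):=\inf_{G'\in\mathcal G}\mathcal F(s,G')$ is constant on unit vectors. We can write $\mathcal F(s,G')=\frac12\|G'\|^2_{\mathcal L}+\Re\ip{As}{G'}_{\mathcal L}$ with a linear map $A:\C^2\to\mathcal L$. If $\Pi$ denotes the orthogonal projector onto the closure of $\mathcal G$, then $B(s)=-\frac12\|\Pi As\|_{\mathcal L}^2$, so $B$ is a Hermitian form. Moreover $B(\Theta s)=B(s)$, because $\mathcal F(\Theta s,\Theta G')=\mathcal F(s,G')$. For $|s|=1$ the vectors $s$, $\Theta s$ form an orthonormal basis, so $B(s)$ is half the trace of $B$.
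\end{proof}

\subsection{Passing to the limit}

We prove an upper bound and a compactness statement.

\begin{lemma}\label{lem:upper}
If $\tau$ is a positive integer, then $\limsup M^2m_M\le m$.
\end{lemma}

\begin{proof}
Take $j=\tau+\frac12$, $s=(1,0)$ and $w\in C_c^\infty(\Cyl,\C^2)$. Let $\chi$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. The function
\[
u_M:=\chi(d/M)\,e^{i\vartheta K_j}\Big(s+\frac1M\,w(\xi)\Big)
\]
is in the sector $j$ and is supported in $\{r\ge M/2\}$. Both $u_M$ and $M\nabla u_M$ are uniformly bounded. They converge locally uniformly to $s$ and to $G=\ve_2\otimes iK_js+\nabla w$. By Lemmas~\ref{lem:pot} and~\ref{lem:scalar}, $\int_{\Omega_M}f_M^2|u_M|^2\to1$ and $M^2\mathcal F_M(u_M)\to\mathcal F(s,G)$. Since $Q\ge0$, \eqref{eq:fact} gives $\limsup M^2m_M\le\mathcal F(s,G)$. We minimize over $w$ and apply Lemma~\ref{lem:limit}.
\end{proof}

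\begin{lemma}\label{lem:lower}
Let $\tau$ be a positive integer. Along a sequence $M\to\infty$, let $\phi_M$ belong to the kernel of $Q$ and to a sector $j_M$, with $\int_{\Omega_M}|\phi_M|^2=1$. Then $|\phi_M|$ satisfies~\eqref{eq:tight}. Along a subsequence, $j_M$ is equal to a constant $j$, and $\phi_M\to fs$ locally in $L^2$, where $s\in\C^2$ is a unit vector such that
\begin{equation}\label{eq:select}
(\tau+\tfrac12)\,\sigma_3s=j\,s\,.
\end{equation}
\end{lemma}

\begin{proof}
From $Q(\phi_M)=0$ and~\eqref{eq:mneg} we get $-\int_{\Omega_M}\widehat U_M|\phi_M|^2\le\lambda\le\ell_M\le C$. So $|\phi_M|$ satisfies~\eqref{eq:tight}. Write $\phi_M=f_Mu_M$. By~\eqref{eq:fact}, $\mathcal F_M(u_M)=m_M\le0$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:grad}
\int_{\Omega_M}f_M^2\,|\nabla u_M|^2\le\frac C{M^2}\,.
\end{equation}
Locally, $f_M$ is bounded away from zero. Along a subsequence, $u_M$ therefore converges locally in $H^1$ to a constant vector $s$. We have $|s|=1$ by~\eqref{eq:tight}.

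Let us bound $j_M$. On $\Omega'=\Omega_M\cap\{d<1\}$, we integrate $\partial_2u_M$ over one period and use~\eqref{eq:sector}. This gives
\[
\frac{4(|j_M|-\frac12)}M\,\|u_M\|_{L^2(\Omega')}\le\big\|\big(e^{2\pi iK_{j_M}/M}-1\big)u_M\big\|_{L^2(\Omega')}\le C\,\|\nabla u_M\|_{L^2(\Omega')}\le\frac CM\,.
\]
Thus $j_M$ is bounded, and we may assume that $j_M=j$.

The function $v_M=e^{-i\vartheta K_j}u_M$ is $\mathcal R$-invariant, so it is a function of $\xi\in\Cyl$. It satisfies
\[
M\nabla u_M=e^{i\vartheta K_j}\big(M\nabla v_M+h^{-1}\ve_\vartheta\otimes iK_jv_M\big)\,.
\]
Let $\overline v_M$ be its mean over $\{d<1\}$. By~\eqref{eq:grad} and the Poincar\'e inequality, $M(v_M-\overline v_M)$ is locally bounded in $H^1$. After a further extraction it converges weakly in $H^1_{\rm loc}(\Cyl)$ to some $w$. Then $M\nabla u_M$ converges weakly in $L^2_{\rm loc}$ to $G=\ve_2\otimes iK_js+\nabla w$, and $\nabla w\in\mathcal G$ by~\eqref{eq:grad}.

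We can now pass to the limit in $M^2\mathcal F_M(u_M)$. The first term is weakly lower semicontinuous. In the second one, the integral over $\{d<L\}$ converges, since $M\nabla u_M$ is paired with a strongly convergent sequence. By~\eqref{eq:pot} and~\eqref{eq:grad}, the remaining part is bounded by $C\|\phi_M\|_{L^2(\Omega_M\cap\{d>L\})}$, which is uniformly small for large $L$. With Lemmas~\ref{lem:upper} and~\ref{lem:limit}, we conclude that
\[
m\ge\liminf M^2m_M\ge\mathcal F(s,G)\ge m+\frac I2\,\Big|\big(j-(\tau+\tfrac12)\sigma_3\big)s\Big|^2.
\]
This proves~\eqref{eq:select}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ring}]
Equation~\eqref{eq:select} forces $j=\pm(\tau+\frac12)$. So, for large $M$, the kernel of $Q$ is contained in the sum of these two sectors. It is nontrivial, and by time reversal its two parts have the same dimension. Suppose that, along a sequence $M\to\infty$, the part in the sector $\tau+\frac12$ contains two functions that are orthonormal in $L^2(\Omega_M)$. By Lemma~\ref{lem:lower}, along a subsequence they converge locally to $fs$ and $fs'$, where both $s$ and $s'$ are unit multiples of $(1,0)$. By~\eqref{eq:tight}, the modulus of their scalar product tends to $1$, which is a contradiction.
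\end{proof}

\section{Prescribing the lowest eigenvalues}\label{sec:glue}

In this section we prove Theorem~\ref{thm:main}. Let $\theta=\varepsilon/4$. We fix an even $M>2n+1$ so large that Proposition~\ref{prop:ring} applies to $V_k:=V_{M,k}$ for $k=1,\dots,n$, and that $V_k\le\theta$. Let $\Lambda_k\in[1-\theta,1)$ be the ground state energy of $H_{V_k}$. We choose $\delta\in(0,\theta/4]$ such that, for every $k$, $\Lambda_k+10\delta<1$ and $H_{V_k}$ has no other eigenvalue in $(-1,\Lambda_k+10\delta)$. Finally we set
\[
E_*:=1-2\theta\,,\qquad J:=[E_*-\delta,E_*+\delta]\,,\qquad Z:=[E_*-2\delta,E_*+2\delta]^n.
\]

\subsection{Coaxial rings}

We place the rings far apart on their common axis, and we surround each of them with a diffuse cloud of positive charge that shifts its energy. For $L>0$, let $x_k=kL^2\ve_3$ and $S(x)=(1+|x|^2/L^2)^{-1/2}$. The function $S$ is the Coulomb potential of a smooth, positive, bounded density of total charge $L$. For $z\in Z$, put $t_k=\Lambda_k-z_k\in[\theta/2,5\theta/2]$ and
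\begin{equation}\label{eq:Vz}
V^z(x):=\sum_{k=1}^n\Big\{V_k(x-x_k)+t_k\,S\big(t_k(x-x_k)\big)\Big\}\,.
\end{equation}
This is the Coulomb potential of an $\mathcal R$-invariant smooth positive density.

\begin{proposition}\label{prop:glue}
For $L$ large enough and all $z\in Z$, one has $V^z\le\varepsilon$, and $H_{V^z}$ has exactly $2n$ eigenvalues in $(-1,E_*+6\delta)$. There is one in each of the sectors $\pm(k+\frac12)$, $1\le k\le n$, and its distance to $z_k$ is at most $\delta/2$.
\end{proposition}

\begin{proof}
All limits as $L\to\infty$ are uniform in $z$. We have $t_kS(t_kx)\le\min(t_k,L/|x|)$, and $V_k$ vanishes at infinity. So the $k$-th term in~\eqref{eq:Vz} is $o(1)$ outside the ball $B(x_k,L^2/2)$. These balls are disjoint, hence $V^z\le\frac72\theta+o(1)\le\varepsilon$.

Let $\psi_k$ be a normalized ground state of $H_{V_k}$ in the sector $k+\frac12$. The translate $\psi_k(\cdot-x_k)$ is in the same sector. By dominated convergence,
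\[
\big\|(H_{V^z}-z_k)\,\psi_k(\cdot-x_k)\big\|=\big\|\big(V^z(\cdot+x_k)-V_k-t_k\big)\psi_k\big\|\to0\,.
\]
For large $L$ there is thus an eigenvalue within $\delta/2$ of $z_k$ in this sector and, by time reversal, in the opposite one.

It remains to show that the index of $q_W$ is at most $2n$, where $W=E_*+6\delta+V^z$. Take smooth real functions $\chi_0,\dots,\chi_n$ with $\sum\chi_k^2=1$ and $|\nabla\chi_k|\le C/L$. For $k\ge1$ we require that $\chi_k=1$ on $B(x_k,L)$ and $\supp\chi_k\subset B(x_k,2L)$. The localization formula for $\sigma\cdot\nabla$ (see~\cite[Lemma~4.1]{BDE}), which follows from $\sum\chi_k\nabla\chi_k=0$, gives
\[
q_W(\phi)\ge\sum_{k=0}^nq_W(\chi_k\phi)-\frac C{L^2}\,\|\phi\|^2\,.
\]
Set $W_0=1$ and $W_k=\Lambda_k+9\delta+V_k(\cdot-x_k)$ for $k\ge1$. Since $E_*+6\delta+t_k\le\Lambda_k+8\delta$, for large $L$ we have $W+\delta/2\le W_k$ on $\supp\chi_k$, for all $k\ge0$. Therefore $q_W(\chi_k\phi)\ge q_{W_k}(\chi_k\phi)+\frac\delta2\|\chi_k\phi\|^2$. As $q_{W_0}\ge0$, we find for large $L$
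\[
q_W(\phi)\ge\sum_{k=1}^nq_{W_k}(\chi_k\phi)\,.
\]
By Proposition~\ref{prop:schur} and the choice of $\delta$, each form on the right has index $2$. So the index of $q_W$ is at most $2n$, and Proposition~\ref{prop:schur} ends the proof.
\end{proof}

From now on $L$ is fixed.

\subsection{Point nuclei}

The next lemma allows us to replace the smooth densities by equal point charges.

\begin{lemma}\label{lem:points}
Let $\mu\ge0$ be an $\mathcal R$-invariant finite measure with a bounded density. There are $\mathcal R$-invariant finite sets $X_\nu$ such that the measures $\mu_\nu=\nu\sum_{a\in X_\nu}\delta_a$ satisfy
\[
\lim_{\nu\to0}\|V_{\mu_\nu}-V_\mu\|_{H^1\to L^2}=0\,.
\]
For each $\nu$, one can require $X_\nu$ to avoid a given finite union of planes.
\end{lemma}

\begin{proof}
Approximate the restriction of $\mu$ to the wedge $\Omega_M$ by a finite sum of point masses. Replace each mass $b$ by $\lfloor b/\nu\rfloor$ distinct nearby points in generic position, and take their images under the powers of $\mathcal R$. By a diagonal argument, we get $\mu_\nu\to\mu$ narrowly. Consequently $F*\mu_\nu\to F*\mu$ uniformly, for every bounded Lipschitz function $F$.

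For $\rho>0$, write $|x|^{-1}=\min(|x|^{-1},\rho^{-1})+R_\rho(x)$. The first term is bounded and Lipschitz. For the second one, the Cauchy-Schwarz and Hardy inequalities give, for any finite measure $\mu'\ge0$,
\[
\|(R_\rho*\mu')\psi\|^2\le\iint\mu'\big(B(x,\rho)\big)\frac{|\psi(x)|^2}{|x-a|^2}\,d\mu'(a)\,dx\le4\,\mu'(\R^3)\sup_x\mu'\big(B(x,\rho)\big)\,\|\nabla\psi\|^2.
\]
Taking for $F$ a cut-off function, we see that
\[
\limsup_{\nu\to0}\,\sup_x\mu_\nu\big(B(x,\rho)\big)\le\sup_x\mu\big(B(x,2\rho)\big)\le C\rho^3\,.
\]
We apply the previous bound to $\mu'=\mu_\nu$ and $\mu'=\mu$, let $\nu\to0$ and then $\rho\to0$.
\end{proof}

We apply this lemma to each $V_k$ and to each of the $n$ occurrences of $S$ in~\eqref{eq:Vz}. We choose the $2n$ finite sets one after the other, so that no plane containing the axis meets two of them. Keeping the translations and dilations in~\eqref{eq:Vz}, we obtain an $\mathcal R$-invariant potential $V^{z,\nu}$. The operation $V\mapsto tV(t\,\cdot)$ moves the nuclei without changing their charge, and each nucleus stays in its plane through the axis. So, for every $z\in Z$, $V^{z,\nu}$ is generated by finitely many distinct nuclei of charge $\nu$. Since $t_k\le1$, the dilations do not increase the norm from $H^1$ to $L^2$, and
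\[
\theta_\nu:=\sup_{z\in Z}\|V^{z,\nu}-V^z\|_{H^1\to L^2}\longrightarrow0\quad\text{as }\nu\to0\,.
\]
We also set $V^{z,0}:=V^z$ and $\theta_0:=0$.

\begin{proposition}\label{prop:points}
There is $\nu_0>0$ such that, for $0\le\nu\le\nu_0$ and $z\in Z$, the operator $H_{V^{z,\nu}}$ is self-adjoint on $H^1$ and has exactly $2n$ eigenvalues in $(-1,E_*+5\delta)$. For $1\le k\le n$, the sectors $\pm(k+\frac12)$ each contain one of them, with a common value $\mathcal E_k(z)$. The function $\mathcal E_k$ is continuous on $Z$ and $|\mathcal E_k(z)-z_k|\le\delta$.
\end{proposition}

\begin{proof}
Assume that $\theta_\nu\le1/4$. By Lemma~\ref{lem:gap}, $H_{V^{z,\nu}}$ is self-adjoint on $H^1$, is invertible and has no eigenvalue in $(-1,0]$. The same lemma and the resolvent identity give
\[
\big\|H_{V^{z,\nu}}^{-1}-H_{V^z}^{-1}\big\|\le8\,\theta_\nu\,.
\]
The spectrum of one of these operators in $(0,E)$ corresponds to the spectrum of its inverse above $1/E$. In each sector, the max-min values of the two bounded inverses differ by at most $8\theta_\nu$. For small $\nu$, Proposition~\ref{prop:glue} therefore shows that the whole spectrum in $(0,E_*+5\delta)$ is as stated.

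To prove continuity, let $\psi\in H^1$ be a normalized eigenfunction for $\mathcal E_k(z)$ in the sector $k+\frac12$. By Hardy's inequality and the continuity of translations in $H^1$, we have $\|(V^{z',\nu}-V^{z,\nu})\psi\|\to0$ as $z'\to z$. So, in this sector, $H_{V^{z',\nu}}$ has a point of its spectrum that tends to $\mathcal E_k(z)$. This point can only be $\mathcal E_k(z')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0\le\nu\le\nu_0$ and $E_1,\dots,E_n\in J$. By Proposition~\ref{prop:points}, the map
\[
z\longmapsto\big(z_k-\mathcal E_k(z)+E_k\big)_{1\le k\le n}
\]
is continuous from $Z$ into $Z$. By Brouwer's theorem it has a fixed point $z$, and there $\mathcal E_k(z)=E_k$ for all $k$. The potential $V^{z,\nu}$ has the required properties. The value $\nu=0$ gives the statement on smooth densities.
\end{proof}

\section{Application to potentials in \texorpdfstring{$L^p$}{Lp}}\label{sec:appl}

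The smooth potentials of Theorem~\ref{thm:main} belong to $L^p(\R^3)$ for every $p>3$. Let $V$ be one of them, with ground state energy $E$, and consider the compact Birman-Schwinger operators $\mathcal K(\lambda)=\sqrt V(D-\lambda)^{-1}\sqrt V$ used in~\cite{DGPV}. The kernels of $\mathcal K(\lambda)-1$ and of $H_V-\lambda$ have the same dimension. Since $\|\mathcal K(0)\|\le1/2$ and $H_V$ has no eigenvalue in $[0,E)$, continuity in $\lambda$ shows that $1$ is the largest eigenvalue of $\mathcal K(E)$. \emph{The largest Birman-Schwinger eigenvalue can thus have any even multiplicity.}

The estimates of~\cite{DGPV} concern potentials whose $L^p$ norm is below a critical value. The clouds in~\eqref{eq:Vz} need not respect this bound, but a single ring does, and this is enough to rule out simplicity.

\begin{corollary}
Let $9/2<p\le\infty$ and $\varepsilon>0$. There is a finite measure $\mu$ with a smooth positive density such that $\|V_\mu\|_{L^p}\le\varepsilon$ and the ground state energy of $H_{V_\mu}$ has multiplicity at least four.
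\end{corollary}

\begin{proof}
We use the potentials $V_{M,\tau}$ with real $\tau\in[1,2]$. We have $U_M\le C\log M$ everywhere and $U_M\le CM/|y|$ for $|y|\ge2M$. By~\eqref{eq:VM},
\[
\|V_{M,\tau}\|_{L^p}\le C\,M^{\frac9{2p}-1}\log M\,.
\]
Fix $M$ so large that this is at most $\varepsilon$, that $V_{M,\tau}\le1/2$, and that Proposition~\ref{prop:ring} applies to $\tau=1$ and $\tau=2$. Let $A(\tau)$ be the bottom of the positive spectrum of $H_{V_{M,\tau}}$ in the sectors $\pm\frac32$, and let $B(\tau)$ be the same quantity in the sum of all other sectors. The map $\tau\mapsto V_{M,\tau}$ is continuous for the uniform norm, so $A$ and $B$ are continuous. By Proposition~\ref{prop:ring}, $A(1)<B(1)$ and $A(2)>B(2)$. Hence $A(\tau)=B(\tau)$ for some $\tau$. This common value is the ground state energy, which is smaller than $1$. It is therefore an eigenvalue in both subspaces, and each of them contributes a Kramers pair.
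\end{proof}

\end{document}
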